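\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{(#1\,|\,#2)}

\begin{document}

\title[Pp-post-Lie bialgebras via three quadrilinear forms]
{Manin triples of post-Lie algebras and pp-post-Lie bialgebras via three quadrilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Bai and Guo proved that partial-pre-post-Lie (pp-post-Lie) bialgebras are
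equivalent to Manin triples of post-Lie algebras and to certain matched pairs.
We give a short, self-contained proof of this theorem. The invariant bilinear
form on $A\oplus A^*$ turns the post-Lie identities into three quadrilinear
forms with three terms each. Placing one argument in $A^*$ gives the algebra
axioms, and placing three there gives the coalgebra axioms. Placing two there
gives the nine compatibility conditions, all through a single formula. The
proof uses neither representations nor dual p-$\mathcal O$-operators, and it
works over any field of characteristic different from two.
\end{abstract}

\subjclass[2020]{17D25, 17B62, 17A30, 16T10}
\keywords{Post-Lie algebra, pp-post-Lie algebra, Manin triple, matched pair,
bialgebra, invariant bilinear form}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

This paper gives a direct proof of the equivalence among Manin triples of
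post-Lie algebras, matched pairs and pp-post-Lie bialgebras, by reading all the
axioms involved as values of three quadrilinear forms.

\subsection{Bialgebras and Manin triples}
By a theorem of Drinfeld \cite{CP,Dr}, a Lie bialgebra structure on $A$ amounts
to a Lie bracket on $A\oplus A^*$ for which both summands are subalgebras and
the natural symmetric pairing is invariant. Other choices of the algebraic
structure and of the invariance condition lead to other bialgebras, such as
pre-Lie bialgebras \cite{Ba} and L-dendriform bialgebras \cite{NB}. Recently,
Liu, Bai and Guo \cite{LiBG} placed the bialgebras that come from Manin triples
of Lie algebras in a common framework. In these works, the passage from a Manin
triple to a bialgebra is made through representations and matched pairs.

\subsection{The case of post-Lie algebras}
For the post-Lie algebras of Vallette \cite{Va}, the corresponding theory is due
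to Lu, Bai and Guo \cite{LBG}. They found the invariance condition and
introduced pp-post-Lie algebras, whose conformal analogs have since appeared in
\cite{XBH}. Their main result \cite[Theorem~4.10]{LBG}, restated below as
Theorem~\ref{thm:main}, is the equivalence
\[
\text{Manin triples}\ \Longleftrightarrow\ \text{matched pairs}\
\Longleftrightarrow\ \text{pp-post-Lie bialgebras}.
\]
Their proof, the only one known to us, has three stages.
\begin{enumerate}
\item Pp-post-Lie algebras are characterized by a representation on the dual
space \cite[Proposition~3.11]{LBG}.
\item Dual p-$\mathcal O$-operators and strong dual p-$\mathcal O$-operators are
introduced and studied. They are used to show that an invariant form induces a
pp-post-Lie algebra \cite[3.14--3.18]{LBG}, which gives the first equivalence.
\item The ten identities of a matched pair are dualized and compared with the
nine compatibility conditions of a bialgebra. One comparison is displayed, and
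the others are stated to be similar \cite[Proposition~4.9]{LBG}.
\end{enumerate}

\subsection{The approach via quadrilinear forms}

\subsubsection{One computation for all the axioms}
Pair each of the three post-Lie identities on $A\oplus A^*$ with a fourth vector.
This gives three forms $J,P,Q$, each a sum of three pairings of a product with a
product. The theorem follows by counting the arguments that lie in $A^*$.
\[
\begin{array}{c|l}
\text{arguments in }A^* & \text{meaning of }J=P=Q=0\\ \hline
0\text{ or }4 & \text{no condition}\\
1 & A\text{ is a pp-post-Lie algebra}\\
3 & A^*\text{ is a pp-post-Lie algebra}\\
2 & \text{the nine compatibility conditions}
\end{array}
\]
A single statement, Proposition~\ref{pro:one}, gives the second and third rows.
It also gives the pp-post-Lie algebra induced by an invariant form, so stages
(a) and (b) are no longer needed. In the last row there are, up to antisymmetry,
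$1+4+4$ placements of the arguments, and each of them is exactly one
compatibility condition. All nine are obtained from one formula,
Eq.~\eqref{eq:split}, which replaces stage (c).

\subsubsection{Sources of the method}
Sorting the components of the Jacobi identity on $A\oplus A^*$ in this way is
classical for Lie bialgebras, and is built into the big bracket formalism
\cite{KS,LR}. Treating an output on the same footing as the inputs is the idea
of cyclic operads \cite{GK}. Ward \cite[Corollary~9.8]{Wa} gave an abstract
correspondence of Manin triple type for any cyclic operad, without the explicit
relations that are at issue here. The operation $\bullet$ and the form $C$ below
are the algebraic versions of the dual connection and the cubic form of Hessian
geometry \cite{Sh}. The notions of pp-post-Lie algebra, bialgebra and the
associated Manin triple are those of \cite{LBG}, and the elementary
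Lemma~\ref{lem:axioms} reorganizes computations from there. Our contribution is
the derivation of the theorem from $J,P,Q$. No result of these works is assumed.

\subsection{Outline of the paper}
In Section~\ref{s:forms}, we rewrite the pp-post-Lie axioms
(Lemma~\ref{lem:axioms}) and identify them with values of $J,P,Q$
(Proposition~\ref{pro:one}).

In Section~\ref{s:bialg}, we show that there is only one candidate for the Manin
triple (Lemma~\ref{lem:double}), and that it is a post-Lie algebra exactly when
the bialgebra axioms hold (Proposition~\ref{pro:two}). Theorem~\ref{thm:main}
follows.

\smallskip
\noindent{\bf Notations.}
Vector spaces are finite-dimensional over a field of characteristic different
from $2$. The symbol $[-,-]$ always denotes an antisymmetric binary operation,
for which the Jacobi identity is not assumed unless stated. For a binary
operation $*$, set $L_*(x)y=x*y=R_*(y)x$, and set $\ad(x)y=[x,y]$. We write $1$
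for the identity map, $\tau$ for the flip of two tensor factors and
$\langle-,-\rangle$ for the duality pairing. For $\mu:A\to\End(V)$, the map
$\mu^*:A\to\End(V^*)$ is given by
$\langle\mu^*(x)\xi,v\rangle=-\langle\xi,\mu(x)v\rangle$.

\section{Invariant bilinear forms and pp-post-Lie algebras}\label{s:forms}

We first put the axioms of a pp-post-Lie algebra in a convenient form. We then
show that, in the presence of an invariant bilinear form, they are the post-Lie
identities with the output moved to another position.

\subsection{Post-Lie algebras and pp-post-Lie algebras}
For binary operations $\circ$ and $[-,-]$ on $A$, set
$\{x,y\}:=x\circ y-y\circ x+[x,y]$ and
\begin{align*}
\Jac(x,y,z)&:=[[x,y],z]-[[x,z],y]+[[y,z],x],\\
N(x,y,z)&:=x\circ[y,z]-[x\circ y,z]-[y,x\circ z],\\
K_\circ(x,y,z)&:=x\circ(y\circ z)-y\circ(x\circ z)-\{x,y\}\circ z.
\end{align*}

\begin{defi}\cite{Va}
The triple $(A,\circ,[-,-])$ is a {\bf post-Lie algebra} if $\Jac=N=K_\circ=0$.
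\end{defi}

For binary operations $\rhd,\lhd,[-,-]$ on $A$, we use the abbreviations
\begin{align*}
x\circ y&:=x\rhd y+x\lhd y, & x\bullet y&:=x\rhd y-y\lhd x,\\
x\star y&:=x\rhd y+[x,y], & x\odot y&:=x\lhd y+y\lhd x=x\circ y-x\bullet y.
\end{align*}
Since $\odot$ is commutative, we also have
$\{x,y\}=x\bullet y-y\bullet x+[x,y]$. Let $K_\bullet$ and $K_\rhd$ be obtained
from $K_\circ$ by replacing $\circ$ with $\bullet$ and $\rhd$ respectively,
keeping the same $\{-,-\}$. Set
\begin{align*}
E_1(x,y,z)&:=x\lhd[y,z]-[x,y]\lhd z-[z,x]\lhd y,\\
E_2(x,y,z)&:=x\bullet[y,z]-[x\circ y,z]-[y,x\bullet z],\\
E_3(x,y,z)&:=x\star(y\lhd z)-(x\bullet y)\lhd z-y\lhd(x\circ z),\\
E_4(x,y,z)&:=K_\rhd(x,y,z)-[x,y\lhd z]+[y,x\lhd z]-[x,y]\lhd z.
\end{align*}

\begin{defi}\cite[Definition~3.1]{LBG}
The quadruple $(A,\rhd,\lhd,[-,-])$ is a {\bf pp-post-Lie algebra} if
$\Jac=E_1=E_2=E_3=E_4=0$ and
\begin{equation}\label{eq:ann}
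[x,y\odot z]=x\odot[y,z]=0,\quad\forall x,y,z\in A.
\end{equation}
\end{defi}

\begin{lem}\label{lem:axioms}
The quadruple $(A,\rhd,\lhd,[-,-])$ is a pp-post-Lie algebra if and only if the
seven maps
\[
\Jac,\quad N,\quad E_1,\quad E_2,\quad K_\circ,\quad K_\bullet,\quad E_3
\]
vanish. In particular, $(A,\circ,[-,-])$ is then a post-Lie algebra, called the
{\bf horizontal post-Lie algebra}.
\end{lem}

\begin{proof}
Expanding $\circ$ and $\bullet$ gives
\begin{align*}
(K_\circ-K_\rhd)(x,y,z)&=x\rhd(y\lhd z)-y\rhd(x\lhd z)+x\lhd(y\circ z)-y\lhd(x\circ z)\\
&\quad-(x\bullet y-y\bullet x+[x,y])\lhd z,\\
(K_\bullet-K_\rhd)(x,y,z)&=y\rhd(z\lhd x)-x\rhd(z\lhd y)+(x\bullet z)\lhd y-(y\bullet z)\lhd x\\
&\quad+z\lhd(x\circ y-y\circ x+[x,y]).
\end{align*}
Comparing with the definitions of the $E_i$, we obtain
\begin{align}
N(x,y,z)&=E_2(x,y,z)+x\odot[y,z]-[y,x\odot z],\label{eq:N}\\
K_\circ(x,y,z)&=E_4(x,y,z)+E_3(x,y,z)-E_3(y,x,z),\label{eq:K}\\
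K_\bullet(x,y,z)&=E_4(x,y,z)-E_3(x,z,y)+E_3(y,z,x)
+[x,y\odot z]-[y,x\odot z]+z\odot[x,y].\notag
\end{align}
Hence the seven maps vanish on a pp-post-Lie algebra.

Conversely, suppose that they vanish. Then $E_4=0$ by Eq.~\eqref{eq:K}, and
$x\odot[y,z]=[y,x\odot z]$ by Eq.~\eqref{eq:N}. This trilinear map is
antisymmetric in $y,z$ and symmetric in $x,z$. Any two transpositions in $S_3$
are conjugate, so they cannot act on a nonzero vector by opposite signs. Thus
the map is zero, which is Eq.~\eqref{eq:ann}.
\end{proof}

\subsection{Three quadrilinear forms}
Let $D$ be a vector space with operations $\circ$ and $[-,-]$, subject to no
identities for now. Let $\B$ be a nondegenerate symmetric bilinear form on $D$,
and write $\ip{u}{v}:=\B(u,v)$.

\begin{defi}\cite[Definition~2.8 and Proposition~3.18]{LBG}
The form $\B$ is {\bf invariant} if, for all $u,v,w\in D$,
\begin{equation}\label{eq:inv}
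\ip{[u,v]}{w}=\ip{u}{[v,w]},\qquad
\ip{u\circ v}{w}-\ip{u}{v\circ w}=\ip{v\circ u}{w}-\ip{v}{u\circ w}.
\end{equation}
In this case, the {\bf induced operations} $\rhd,\lhd$ on $D$ are defined by
\begin{equation}\label{eq:induced}
\ip{u\rhd v}{w}=-\ip{v}{u\circ w-w\circ u},\qquad
\ip{u\lhd v}{w}=\ip{u}{w\circ v}.
\end{equation}
\end{defi}

The first condition in Eq.~\eqref{eq:inv} says that $\ip{[u,v]}{w}$ is unchanged
by cyclic permutations. The second says that the form
\[
C(u,v,w):=\ip{u\circ v}{w}+\ip{u\circ w}{v}
\]
is symmetric in $u,v$, that is, totally symmetric. For the rest of this section,
$\B$ is invariant.

\begin{lem}\label{lem:rules}
The induced operations satisfy $u\rhd v+u\lhd v=u\circ v$. Moreover,
\begin{equation}\label{eq:rules}
\begin{alignedat}{2}
\ip{u\circ v}{w}&=-\ip{v}{u\bullet w}&&=\ip{u}{w\lhd v},\\
\ip{u\bullet v}{w}&=-\ip{v}{u\circ w}&&=-\ip{u}{v\lhd w},\\
\ip{u\lhd v}{w}&=-\ip{v}{w\bullet u}&&=\ip{u}{w\circ v},\\
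\ip{[u,v]}{w}&=-\ip{v}{[u,w]}&&=\ip{u}{[v,w]},\\
\ip{\{u,v\}}{w}&=-\ip{v}{u\star w}&&=\ip{u}{v\star w}.
\end{alignedat}
\end{equation}
\end{lem}

\begin{proof}
By Eq.~\eqref{eq:induced} and the symmetry of $C$,
\[
\ip{u\rhd v+u\lhd v}{w}=C(w,u,v)-\ip{u\circ w}{v}=\ip{u\circ v}{w},\qquad
\ip{u\rhd v-v\lhd u}{w}=-\ip{v}{u\circ w}.
\]
This proves the first claim and, with the definition of $\lhd$, the first three
lines of Eq.~\eqref{eq:rules}, which differ only in the names of the variables.
The fourth line is the invariance of $[-,-]$. The last line follows from
$\ip{\{u,v\}}{w}=-\ip{v}{u\bullet w+w\lhd u+[u,w]}$ and the antisymmetry of
$\{-,-\}$.
\end{proof}

Define $J(u,v,w,t)$, $P(u,v,w,t)$ and $Q(u,v,w,t)$ by pairing $\Jac(u,v,w)$,
$N(u,v,w)$ and $K_\circ(u,v,w)$ respectively with $t$. Thus
\begin{equation}\label{eq:crit}
(D,\circ,[-,-])\text{ is a post-Lie algebra}\iff J=P=Q=0.
\end{equation}
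Moving the outer operation of each term across the pairing by
Eq.~\eqref{eq:rules}, we have
\begin{align}
J(u,v,w,t)&=\ip{[u,v]}{[w,t]}-\ip{[u,w]}{[v,t]}+\ip{[v,w]}{[u,t]},\label{eq:J}\\
P(u,v,w,t)&=-\ip{u\bullet t}{[v,w]}-\ip{u\circ v}{[w,t]}+\ip{u\circ w}{[v,t]},\label{eq:P}\\
Q(u,v,w,t)&=-\ip{u\bullet t}{v\circ w}+\ip{u\circ w}{v\bullet t}-\ip{\{u,v\}}{t\lhd w}.\label{eq:Q}
\end{align}
These formulas show that $J$ is totally antisymmetric, $P$ is antisymmetric in
$v,w$, and $Q$ is antisymmetric in $u,v$.

\begin{pro}\label{pro:one}
Let $S\subseteq D$ be a subspace closed under $\rhd,\lhd,[-,-]$, and let
$S'\subseteq D$ be a subspace such that no nonzero vector of $S$ is orthogonal
to $S'$. Then $S$ is a pp-post-Lie algebra if and only if $J,P,Q$ vanish
whenever one argument, in any position, lies in $S'$ and the other three lie in
$S$.

In particular, taking $S=S'=D$, if $(D,\circ,[-,-])$ is a post-Lie algebra, then
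$(D,\rhd,\lhd,[-,-])$ is a pp-post-Lie algebra.
\end{pro}

\begin{proof}
Let $x,y,z\in S$ and $t\in S'$. With $t$ in the last position, $J,P,Q$ are the
pairings of $t$ with $\Jac,N,K_\circ$. Up to antisymmetry, there are four other
cases. In each of them we isolate $t$ in Eq.~\eqref{eq:P} or \eqref{eq:Q}, term
by term, using Eq.~\eqref{eq:rules}:
\begin{alignat*}{2}
P(t,y,z,x)&=\ip{t}{x\lhd[y,z]-[z,x]\lhd y+[y,x]\lhd z}&&=\ip{t}{E_1(x,y,z)},\\
P(x,t,y,z)&=\ip{t}{{-[y,x\bullet z]}+x\bullet[y,z]+[z,x\circ y]}&&=\ip{t}{E_2(x,y,z)},\\
Q(x,t,z,y)&=\ip{t}{{-(x\bullet y)}\lhd z-y\lhd(x\circ z)+x\star(y\lhd z)}&&=\ip{t}{E_3(x,y,z)},\\
Q(x,y,t,z)&=\ip{t}{y\bullet(x\bullet z)-x\bullet(y\bullet z)+\{x,y\}\bullet z}&&=-\ip{t}{K_\bullet(x,y,z)}.
\end{alignat*}
We have obtained exactly the seven maps in Lemma~\ref{lem:axioms}. Their values
lie in $S$, so they vanish if and only if they are orthogonal to $S'$.
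\end{proof}

\section{Matched pairs, Manin triples and pp-post-Lie bialgebras}\label{s:bialg}

We apply the three forms to $D=A\oplus A^*$. Manin triples and matched pairs are
both described by one pair of operations on $D$, and the values of $J,P,Q$ for
these operations are the axioms of a pp-post-Lie bialgebra.

\subsection{Matched pairs and Manin triples of post-Lie algebras}
Let $A$ and $B$ each carry operations $\circ$ and $[-,-]$. Given linear maps
$l_A,r_A,\rho_A:A\to\End(B)$ and $l_B,r_B,\rho_B:B\to\End(A)$, extend the
operations to $A\oplus B$ by setting, for $x\in A$ and $a\in B$,
\begin{equation}\label{eq:mp}
x\circ a=l_A(x)a+r_B(a)x,\quad a\circ x=l_B(a)x+r_A(x)a,\quad
[x,a]=-[a,x]=\rho_A(x)a-\rho_B(a)x.
\end{equation}

\begin{defi}\cite[Proposition~4.1]{LBG}\label{d:mp}
For post-Lie algebras $A$ and $B$, the octuple
$(A,B,l_A,r_A,\rho_A,l_B,r_B,\rho_B)$ is a {\bf matched pair} if
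Eq.~\eqref{eq:mp} makes $A\oplus B$ a post-Lie algebra.
\end{defi}

\begin{rmk}
In \cite{LBG} this condition is also written as a list of identities. We do not
need the list, but we record why it is the same condition. Drop the subscripts
and put $m=l-r+\rho$, so that $\{x,a\}=m(x)a-m(a)x$. Up to antisymmetry, the
post-Lie identities with inputs $x,y\in A$ and $a\in B$ are the vanishing of
$\Jac(x,y,a)$, $N(x,y,a)$, $N(a,x,y)$, $K_\circ(x,a,y)$ and $K_\circ(x,y,a)$. By
Eq.~\eqref{eq:mp}, their $B$-components (left) and $A$-components (right) read
{\small
\begin{align*}
\rho([x,y])&=\rho(x)\rho(y)-\rho(y)\rho(x),&
\rho(a)[x,y]&=[\rho(a)x,y]+[x,\rho(a)y]+\rho(\rho(y)a)x-\rho(\rho(x)a)y,\\
\rho(x\circ y)&=l(x)\rho(y)-\rho(y)l(x),&
\rho(a)(x\circ y)&=x\circ\rho(a)y+[y,r(a)x]-\rho(l(x)a)y-r(\rho(y)a)x,\\
r([x,y])&=\rho(x)r(y)-\rho(y)r(x),&
l(a)[x,y]&=[l(a)x,y]+[x,l(a)y]+\rho(r(x)a)y-\rho(r(y)a)x,\\
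r(x\circ y)&=l(x)r(y)-r(y)m(x),&
l(a)(x\circ y)&=(m(a)x)\circ y+x\circ l(a)y+r(r(y)a)x-l(m(x)a)y,\\
l(\{x,y\})&=l(x)l(y)-l(y)l(x),&
r(a)\{x,y\}&=x\circ r(a)y-y\circ r(a)x+r(l(y)a)x-r(l(x)a)y.
\end{align*}}%
Together with the equations obtained by exchanging $A$ and $B$, these are the
two representation conditions and the ten identities in \cite{LBG}.
\end{rmk}

From now on, $D=A\oplus A^*$ carries the form
\[
\ip{x+a}{y+b}=\B_d(x+a,y+b):=\langle x,b\rangle+\langle y,a\rangle,
\quad x,y\in A,\ a,b\in A^*.
\]

\begin{defi}\cite[Definition~4.2]{LBG}
Let $A$ and $A^*$ be post-Lie algebras. A {\bf Manin triple} $(D,A,A^*)$ is a
post-Lie algebra structure on $D$ for which $A$ and $A^*$ are subalgebras and
$\B_d$ is invariant.
\end{defi}

Suppose that $A$ and $A^*$ each carry operations $\rhd,\lhd,[-,-]$, and hence
$\circ=\rhd+\lhd$. Their {\bf double} is $D$ with the operations given by
Eq.~\eqref{eq:mp}, where on both sides we take
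\begin{equation}\label{eq:actions}
l=L_\rhd^*-R_\lhd^*=L_\bullet^*,\qquad r=-R_\lhd^*,\qquad \rho=\ad^*.
\end{equation}
Equivalently, the mixed products are determined as follows: for $x,y$ in either
one of the summands and $a$ in the other,
\begin{equation}\label{eq:double}
\ip{x\circ a}{y}=-\langle x\bullet y,a\rangle,\qquad
\ip{a\circ x}{y}=\langle y\lhd x,a\rangle,\qquad
\ip{[a,x]}{y}=\langle[x,y],a\rangle.
\end{equation}

\begin{lem}\label{lem:double}
The double is the unique extension of $\circ$ and $[-,-]$ from the summands to
$D$ such that $\B_d$ is invariant and the induced operations restrict to the
given $\rhd,\lhd$ on $A$ and on $A^*$.
\end{lem}

\begin{proof}
For any such extension, Eq.~\eqref{eq:rules} gives Eq.~\eqref{eq:double}. This
proves the uniqueness.

Now consider the double. Both $\ip{[u,v]}{w}$ and $C(u,v,w)$ vanish when
$u,v,w$ lie in the same summand. For $x,y$ in one summand and $a$ in the other,
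Eq.~\eqref{eq:double} gives
\[
\ip{[x,y]}{a}=\ip{[a,x]}{y}=\ip{[y,a]}{x},\qquad
C(x,y,a)=C(x,a,y)=\langle x\odot y,a\rangle=C(a,x,y).
\]
Hence $\B_d$ is invariant. The induced operation $\lhd'$ satisfies
$\ip{x\lhd' y}{a}=\ip{x}{a\circ y}=\langle x\lhd y,a\rangle$, and
$\ip{x\lhd' y}{z}=\ip{x}{z\circ y}=0$ for $z$ in the summand of $x,y$. So
$x\lhd' y=x\lhd y$. By Lemma~\ref{lem:rules}, the other induced operation is
$\circ-\lhd'$, which restricts to $\rhd$.
\end{proof}

\subsection{Pp-post-Lie bialgebras}
For an operation $*$ on $A^*$, define $\delta_*:A\to A\ot A$ by
$\langle\delta_*(x),a\ot b\rangle=\langle x,a*b\rangle$, and let $\Delta$
correspond to $[-,-]$ in the same way. Thus $\tau\Delta=-\Delta$ and
\[
\delta_\circ=\delta_\rhd+\delta_\lhd,\qquad
\delta_\bullet=\delta_\rhd-\tau\delta_\lhd,\qquad
\delta_\star=\delta_\rhd+\Delta,\qquad
\delta_{\{\}}=\delta_\circ-\tau\delta_\circ+\Delta.
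\]
The quadruple $(A,\delta_\rhd,\delta_\lhd,\Delta)$ is a {\bf pp-post-Lie
coalgebra} if $(A^*,\rhd,\lhd,[-,-])$ is a pp-post-Lie algebra. This agrees with
\cite[Definition~4.5]{LBG}, which asks for a Lie coalgebra and five tensor
equations. Indeed, when paired with $a\ot b\ot c$, these equations become in
turn $E_1(a,b,c)=b\odot[a,c]$, Eq.~\eqref{eq:ann}, $E_2=0$, $E_3=0$ and $E_4=0$,
and the second reduces the first to $E_1=0$.

In the next definition, we keep the nine conditions of \cite{LBG} in their
original order and only group the terms in pairs.

\begin{defi}\cite[Definition~4.7]{LBG}\label{d:bialg}
A {\bf pp-post-Lie bialgebra} is a pp-post-Lie algebra $(A,\rhd,\lhd,[-,-])$
with a pp-post-Lie coalgebra structure $(\delta_\rhd,\delta_\lhd,\Delta)$ such
that, for all $x,y\in A$,
{\footnotesize
\begin{align}
\Delta([x,y])&=\Big((\ad(x)\ot1)\Delta(y)-(1\ot\ad(y))\Delta(x)\Big)
+\Big((1\ot\ad(x))\Delta(y)-(\ad(y)\ot1)\Delta(x)\Big),\tag{C1}\\
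\Delta(x\circ y)&=\Big((1\ot\ad(y))\delta_\lhd(x)+(L_\circ(x)\ot1)\Delta(y)\Big)
+\Big((1\ot L_\bullet(x))\Delta(y)+(\ad(y)\ot1)\delta_\lhd(x)\Big),\tag{C2}\\
\Delta(x\bullet y)&=\Big((L_\bullet(x)\ot1)\Delta(y)-(1\ot\ad(y))\tau\delta_\lhd(x)\Big)
+\Big((1\ot L_\bullet(x))\Delta(y)+(\ad(y)\ot1)\delta_\lhd(x)\Big),\tag{C3}\\
\delta_\bullet([x,y])&=\Big((1\ot\ad(x))\delta_\bullet(y)-(R_\lhd(y)\ot1)\Delta(x)\Big)
+\Big((R_\lhd(x)\ot1)\Delta(y)-(1\ot\ad(y))\delta_\bullet(x)\Big),\tag{C4}\\
\delta_\circ([x,y])&=\Big((1\ot\ad(x))\delta_\circ(y)+(L_\lhd(y)\ot1)\Delta(x)\Big)
+\Big((R_\lhd(x)\ot1)\Delta(y)-(1\ot\ad(y))\delta_\bullet(x)\Big),\tag{C5}\\
\delta_\bullet(x\circ y)&=\Big((1\ot L_\circ(x))\delta_\bullet(y)-(R_\lhd(y)\ot1)\tau\delta_\lhd(x)\Big)
+\Big((1\ot R_\circ(y))\delta_\star(x)+(L_\star(x)\ot1)\delta_\bullet(y)\Big),\tag{C6}\\
\delta_\circ(x\bullet y)&=\Big((1\ot L_\bullet(x))\delta_\circ(y)-(L_\lhd(y)\ot1)\delta_\lhd(x)\Big)
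+\Big((1\ot R_\bullet(y))\delta_\star(x)+(L_\star(x)\ot1)\delta_\circ(y)\Big),\tag{C7}\\
\delta_\lhd(\{x,y\})&=\Big((1\ot L_\bullet(x))\delta_\lhd(y)-(L_\circ(y)\ot1)\delta_\lhd(x)\Big)
+\Big((L_\circ(x)\ot1)\delta_\lhd(y)-(1\ot L_\bullet(y))\delta_\lhd(x)\Big),\tag{C8}\\
\delta_{\{\}}(x\lhd y)&=\Big((1\ot L_\lhd(x))\delta_\bullet(y)-(R_\lhd(y)\ot1)\tau\delta_\circ(x)\Big)
+\Big((1\ot R_\lhd(y))\delta_\circ(x)-(L_\lhd(x)\ot1)\tau\delta_\bullet(y)\Big).\tag{C9}
\end{align}}
\end{defi}

Each of these groups turns out to be a single pairing in the double. To see
this, note that a linear map $\phi:A^*\to D$ is described by a pair
$(f,T)\in\End(A)\times(A\ot A)$, which we call its {\bf type}, through
\[
\ip{\phi(a)}{z}=\langle f(z),a\rangle,\qquad
\ip{\phi(a)}{b}=\langle T,a\ot b\rangle,\qquad z\in A,\ a,b\in A^*.
\]

\begin{lem}\label{lem:split}
If $\phi$ has type $(f,T)$ and $\psi$ has type $(g,U)$, then
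\begin{equation}\label{eq:split}
\ip{\phi(a)}{\psi(b)}=\big\langle(1\ot g)T+(f\ot1)\tau U,\ a\ot b\big\rangle.
\end{equation}
In the double, the multiplications by a fixed $x\in A$ have the following types.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccccc}
\phi(a)&[x,a]&x\circ a&a\circ x&x\bullet a&a\bullet x&x\lhd a&a\lhd x&\{x,a\}\\ \hline
f&-\ad(x)&-L_\bullet(x)&R_\lhd(x)&-L_\circ(x)&-L_\lhd(x)&-R_\bullet(x)&R_\circ(x)&-L_\star(x)\\
T&\Delta(x)&\tau\delta_\lhd(x)&-\delta_\bullet(x)&-\delta_\lhd(x)&-\delta_\circ(x)&\tau\delta_\circ(x)&-\tau\delta_\bullet(x)&\delta_\star(x)
\end{array}
\]}
\end{lem}

\begin{proof}
The $A^*$-components of $\phi(a)$ and $\psi(b)$ are $f^t(a)$ and $g^t(b)$, where
$f^t,g^t$ are the transposes. Since both summands are isotropic,
\[
\ip{\phi(a)}{\psi(b)}=\ip{\phi(a)}{g^t(b)}+\ip{\psi(b)}{f^t(a)}
=\langle T,a\ot g^t(b)\rangle+\langle U,b\ot f^t(a)\rangle,
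\]
which is Eq.~\eqref{eq:split}. The table is a transcription of
Eq.~\eqref{eq:rules}, which applies by Lemma~\ref{lem:double}: isolating $a$
gives $f$, and isolating $x$ gives $T$. For instance, the first line of
Eq.~\eqref{eq:rules} gives $\ip{x\circ a}{z}=-\ip{a}{x\bullet z}$ and
$\ip{x\circ a}{b}=\ip{x}{b\lhd a}$.
\end{proof}

\begin{pro}\label{pro:two}
Let $A$ and $A^*$ carry arbitrary operations $\rhd,\lhd,[-,-]$. Their double is
a post-Lie algebra if and only if
$(A,\rhd,\lhd,[-,-],\delta_\rhd,\delta_\lhd,\Delta)$ is a pp-post-Lie bialgebra.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:double} and Eq.~\eqref{eq:crit}, we must decide when $J,P,Q$
vanish. It suffices to take each argument in $A$ or in $A^*$. Let $k$ be the
number of arguments in $A^*$.

For $k=0$ and $k=4$, the forms vanish because the summands are isotropic and
closed under the operations. By Proposition~\ref{pro:one} with $(S,S')=(A,A^*)$,
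they vanish for $k=1$ if and only if $A$ is a pp-post-Lie algebra. With
$(S,S')=(A^*,A)$, they vanish for $k=3$ if and only if $A^*$ is a pp-post-Lie
algebra.

Let $k=2$, with $x,y\in A$ and $a,b\in A^*$. Up to antisymmetry and the names of
the variables, there is one placement of the arguments in $J$, and there are
four in each of $P$ and $Q$. By Eqs.~\eqref{eq:J}--\eqref{eq:Q}, the nine values
are
\begin{alignat*}{3}
J(x,y,a,b)&=\ip{[x,y]}{[a,b]}&&-\ip{[x,a]}{[y,b]}&&+\ip{[y,a]}{[x,b]},\\
P(x,y,b,a)&=\ip{x\circ y}{[a,b]}&&-\ip{x\bullet a}{[y,b]}&&+\ip{[y,a]}{x\circ b},\\
-P(x,a,b,y)&=\ip{x\bullet y}{[a,b]}&&-\ip{x\circ a}{[y,b]}&&+\ip{[y,a]}{x\circ b},\\
-P(a,x,y,b)&=\ip{[x,y]}{a\bullet b}&&-\ip{a\circ y}{[x,b]}&&+\ip{a\circ x}{[y,b]},\\
-P(a,b,x,y)&=\ip{[x,y]}{a\circ b}&&-\ip{a\bullet y}{[x,b]}&&+\ip{a\circ x}{[y,b]},\\
Q(x,a,y,b)&=\ip{x\circ y}{a\bullet b}&&-\ip{a\circ y}{x\bullet b}&&-\ip{\{x,a\}}{b\lhd y},\\
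-Q(x,a,b,y)&=\ip{x\bullet y}{a\circ b}&&-\ip{a\bullet y}{x\circ b}&&+\ip{\{x,a\}}{y\lhd b},\\
-Q(x,y,b,a)&=\ip{\{x,y\}}{a\lhd b}&&-\ip{y\bullet a}{x\circ b}&&+\ip{x\bullet a}{y\circ b},\\
-Q(a,b,y,x)&=\ip{x\lhd y}{\{a,b\}}&&-\ip{a\circ y}{b\bullet x}&&+\ip{a\bullet x}{b\circ y}.
\end{alignat*}
Write condition (C$i$) as $X_i=(Y_i)+(Z_i)$, with the grouping of
Definition~\ref{d:bialg}. In the $i$-th line above, the first term is
$\langle X_i,a\ot b\rangle$ by the definition of the comultiplications. The
other two terms have the form $\pm\ip{\phi(a)}{\psi(b)}$ with $\phi,\psi$ in the
table of Lemma~\ref{lem:split}. Substituting their types in Eq.~\eqref{eq:split}
and using $\tau\Delta=-\Delta$, these terms, with their signs, are
$-\langle Y_i,a\ot b\rangle$ and $-\langle Z_i,a\ot b\rangle$. No cancellation
or further identity is involved. For example, in the sixth line, $a\circ y$ has
type $(R_\lhd(y),-\delta_\bullet(y))$ and $x\bullet b$ has type
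$(-L_\circ(x),-\delta_\lhd(x))$, so that
\[
\ip{a\circ y}{x\bullet b}
=\big\langle(1\ot L_\circ(x))\delta_\bullet(y)-(R_\lhd(y)\ot1)\tau\delta_\lhd(x),\ a\ot b\big\rangle
=\langle Y_6,a\ot b\rangle.
\]
Thus the $i$-th line equals $\langle X_i-Y_i-Z_i,a\ot b\rangle$. Hence the forms
vanish for $k=2$ if and only if (C1)--(C9) hold.
\end{proof}

We arrive at the theorem of Lu, Bai and Guo.

\begin{thm}\label{thm:main}
Let $(A,\rhd_A,\lhd_A,[-,-]_A)$ and $(A^*,\rhd_{A^*},\lhd_{A^*},[-,-]_{A^*})$ be
pp-post-Lie algebras, and let $\delta_\rhd,\delta_\lhd,\Delta:A\to A\ot A$ be
dual to the operations of $A^*$. The following statements are equivalent.
\begin{enumerate}
\item\label{it:a} The horizontal post-Lie algebras of $A$ and $A^*$ belong to a
Manin triple $(A\oplus A^*,A,A^*)$ for which the operations induced by $\B_d$
through Eq.~\eqref{eq:induced} form a compatible pp-post-Lie algebra structure
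on $A\oplus A^*$ having the two given pp-post-Lie algebras as subalgebras. Here
compatible means that $\rhd+\lhd=\circ$, with the same bracket.
\item\label{it:b} The octuple
\[
\big(A,\ A^*,\ L^*_{\rhd_A}-R^*_{\lhd_A},\ -R^*_{\lhd_A},\ \ad^*_A,\
L^*_{\rhd_{A^*}}-R^*_{\lhd_{A^*}},\ -R^*_{\lhd_{A^*}},\ \ad^*_{A^*}\big)
\]
is a matched pair of the horizontal post-Lie algebras.
\item\label{it:c} $(A,\rhd_A,\lhd_A,[-,-]_A,\delta_\rhd,\delta_\lhd,\Delta)$ is
a pp-post-Lie bialgebra.
\end{enumerate}
\end{thm}

\begin{proof}
By Definition~\ref{d:mp} and Eq.~\eqref{eq:actions}, Item~(\ref{it:b}) says that
the double is a post-Lie algebra. By Proposition~\ref{pro:two}, this is
equivalent to Item~(\ref{it:c}).

If Item~(\ref{it:a}) holds, then the post-Lie algebra $A\oplus A^*$ is the
double by Lemma~\ref{lem:double}, which gives Item~(\ref{it:b}). Conversely, if
the double is a post-Lie algebra, then by Lemma~\ref{lem:double} it is a Manin
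triple whose induced operations extend the given ones. These operations form a
pp-post-Lie algebra by Proposition~\ref{pro:one}, and it is compatible by
Lemma~\ref{lem:rules}. This gives Item~(\ref{it:a}).
\end{proof}

\end{document}
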